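\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\res}{res}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\Zbar{\overline{\mathbb{Z}}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\Kbar{\widetilde{K}}
\newcommand\Isog{\mathrm{Isog}}

\title[Isogenies and Hilbert's tenth problem]{Isogenies of Tate curves and Hilbert's tenth problem for subrings of function fields}
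\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a function field over an algebraically closed field of characteristic zero, for example $\CC(t)$. We prove that Hilbert's tenth problem is undecidable over every integrally closed ring $R\neq K$ with fraction field $K$. Along the way we show that the isogeny relation on elliptic curves makes the theory of any non-trivially valued algebraically closed field of characteristic zero undecidable.
\end{abstract}

\maketitle

\section{Introduction}

It is expected that no algorithm decides whether a variety over the function field of a complex curve has a rational point. One can impose integrality conditions on the points, and the expectation becomes harder to prove as these conditions get weaker. In this paper we prove it for every non-trivial integrality condition defined by valuations, including conditions that allow the points to have poles anywhere on the curve.

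\subsection{Function fields and their subrings}
We use the following standard formulation of the problem.

\begin{definition}
Hilbert's tenth problem is \emph{undecidable over a ring $R$} if there is a finitely generated subring $R_0\subset R$ such that no algorithm decides whether a finite system of polynomial equations with coefficients in $R_0$ has a solution in $R$.
\end{definition}

The problem is undecidable over $\ZZ$ by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, and decidable over the ring $\Zbar$ of all algebraic integers by Rumely's theorem \cite{Rum}. Denef \cite{Den} proved undecidability for polynomial rings over domains of characteristic zero and for $\mathbb{R}(t)$; see \cite{MB05} for function fields over real and $p$-adic fields. Complex function fields in at least two variables were treated by Kim--Roush \cite{KR} and Eisentr\"ager \cite{Eis}. For $\CC(t)$ and $\Qbar(t)$ the problem is open, which leads to the following question.

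\begin{problem}\label{problem}
Let $K$ be a function field over an algebraically closed field $k$ of characteristic zero. Is Hilbert's tenth problem undecidable over every integrally closed ring $R\neq K$ with fraction field $K$?
\end{problem}

If $K$ is the function field of a curve, those rings $R$ which contain $k$ are the \emph{holomorphy rings}. They consist of the functions regular on a given set of points of the curve. For them the answer is known \cite{MBS}.

\begin{theorem}[Moret-Bailly--Shlapentokh]\label{thm:mbs}
Let $K$ be a function field in one variable over a field of characteristic zero. Then Hilbert's tenth problem is undecidable over every holomorphy ring $R\neq K$ of $K$.
\end{theorem}

The proof goes back to Denef's method, which produces the integers by evaluating functions at a point where all elements of $R$ are regular. In Problem \ref{problem} there may be no such point. For example, let $R$ be the localization of $\Zbar[t]$ at the polynomials whose coefficients generate the unit ideal of $\Zbar$. Then $R\otimes\QQ=\Qbar(t)$, and every proper quotient of $R$ is killed by a positive integer. The ring of the Gauss valuation on $\CC_p(t)$ presents the same difficulty.

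Our first main result covers all of these rings.

\begin{theorem}[Main Result, I]\label{thm:I}
Let $K$ be a function field over a field of characteristic zero, and let $R\neq K$ be a subring with fraction field $K$. If $R$ contains $\Zbar$, then Hilbert's tenth problem is undecidable over $R$.
\end{theorem}

An integrally closed domain whose fraction field contains $\Qbar$ contains $\Zbar$. Thus we obtain the following.

\begin{corollary}
Problem \ref{problem} has a positive answer. In particular, Hilbert's tenth problem is undecidable over every integrally closed ring $R\neq \CC(t)$ with fraction field $\CC(t)$.
\end{corollary}

The hypothesis $R\neq K$ is essential to the proof. We do not settle Hilbert's tenth problem for the field $\CC(t)$ itself.

\subsection{The isogeny relation}
For an algebraically closed field $k$ of characteristic zero, let $\Isog\subset k^2$ be the set of pairs of $j$-invariants of isogenous elliptic curves. Let $\mathrm{CM}\subset k$ be the set of $j$-invariants of curves with complex multiplication. Both sets are definable in $k(t)$, and it had been suggested that $\mathrm{CM}$ could be used to prove that $\CC(t)$ is undecidable. This was ruled out in \cite{Sca}.

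\begin{theorem}[Scanlon]
The theory of $(\CC,+,\cdot,\mathrm{CM})$ is stable and decidable.
\end{theorem}

Scanlon raises the corresponding questions for $(\CC,+,\cdot,\Isog)$ and relates them to the Zilber--Pink conjecture. Dembner--Franklin \cite{DF} used isogenies with level structure to show that $\CC(t)$ has the strict order property, and note that their method does not appear to give undecidability. We show that isogenies do give undecidability once they are combined with an integrality condition on the constants.

\begin{theorem}[Main Result, II]\label{thm:II}
Let $k$ be an algebraically closed field of characteristic zero, and let $B\subset k$ be a subring which contains $\Zbar$ but not $\QQ$. Then the positive existential theory of $(k,+,\cdot,0,1,B,\Isog)$ is undecidable.
\end{theorem}

The theory of an algebraically closed valued field is decidable by A.~Robinson's theorem \cite{RobA}. Adding the isogeny relation destroys this in every residue characteristic.

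\begin{theorem}[Main Result, III]\label{thm:III}
Let $k$ be an algebraically closed field of characteristic zero, and let $\OO\neq k$ be a valuation ring of $k$. Then the first-order theory of $(k,+,\cdot,\OO,\Isog)$ is undecidable.
\end{theorem}

The three results rest on one observation. If two Tate curves with periods $q$ and $s$ are isogenous, then $q^a=s^b$ for some positive integers $a$ and $b$. The number $a/b$ is visible in the value group, as the ratio $v(s)/v(q)$. It is also visible in the field, as the logarithmic slope of the modular correspondence through this pair of curves. Comparing the two lets us pass from an integer in the value group to an arbitrarily good $p$-adic approximation of the same integer in the field, where it can be multiplied. This gives Theorem \ref{thm:coding}, which is the main new ingredient.

\subsection{Outline of paper}
In Section \ref{sec:dio} we express isogenies by equations over subrings of function fields. In Section \ref{sec:tate} we encode Diophantine equations over $\ZZ$ by isogenies of Tate curves, and prove Theorems \ref{thm:II} and \ref{thm:III}. In Section \ref{sec:rings} we prove Theorem \ref{thm:I}.

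\begin{con}
A \emph{function field} over $k$ is a finitely generated field extension of positive transcendence degree. We write $\NN=\{0,1,2,\ldots\}$. A subset of $R^n$ is \emph{Diophantine} if it is a projection of the set of solutions in $R$ of finitely many polynomial equations.

For $\lambda\neq 0,1$, we let $E_\lambda$ be the elliptic curve $y^2=x(x-1)(x-\lambda)$. An isogeny $E_\lambda\to E_\mu$ is \emph{marked} if it sends $(0,0),(1,0),(\lambda,0)$ to $(0,0),(1,0),(\mu,0)$, in this order.
\end{con}

\section{Diophantine definitions in function fields}\label{sec:dio}

\subsection{Changing the ring}
We start with two elementary lemmas.

\begin{lemma}\label{lem:reduce}
Let $R$ be a domain. Let $R'$ be either $(1+aR)^{-1}R$, where $a\in R$ is not a unit, or an $R$-algebra which is free of finite rank. If Hilbert's tenth problem is undecidable over $R'$, then it is undecidable over $R$.
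\end{lemma}
\begin{proof}
In the first case, write each unknown as $y/(1+az)$ and clear denominators. The element $1+az$ is never zero, as $a$ is not a unit. In the second case, expand the unknowns and the equations in a basis. In both cases the new coefficients lie in a fixed finitely generated subring of $R$.
\end{proof}

We do not assume that $R\setminus\{0\}$ is Diophantine. The next lemma provides enough denominators for our purposes. For the relation between non-vanishing and the failure of Hensel's lemma, see \cite{MB07}.

\begin{lemma}[Denominators]\label{lem:denominators}
Let $R$ be a domain with fraction field $K$, and let $\pi\in R$ be such that $1+4\pi$ is not a square in $K$. Then
\[
D=\left\{\frac{y}{b^2+b-\pi}\ \middle|\ y,b\in R\right\}
\]
is a well-defined subset of $K$ containing $R[1/\pi]$.
\end{lemma}
\begin{proof}
The denominator never vanishes, since otherwise $(2b+1)^2=1+4\pi$. Put $b_0=0$ and $b_{n+1}=\pi-b_n^2$. Then $b_n\in\pi R$, and by induction $b_n-b_{n+1}\in\pi^{n+1}R$. Since $b_n^2+b_n-\pi=b_n-b_{n+1}$, every power of $\pi$ divides one of the allowed denominators.
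\end{proof}

After clearing denominators, an equation with unknowns in $D$ becomes an equation with unknowns in $R$.

\subsection{Constants and functions of odd degree}
In the rest of this section, $K$ is a function field over an algebraically closed field $k$ of characteristic zero, and $V$ is a smooth projective model of $K$.

\begin{lemma}\label{lem:constants}
There is an integer $N\geq1$ such that every solution of $x^N+y^N=1$ in $K$ has $x\in k$.
\end{lemma}
\begin{proof}
A non-constant solution gives a dominant rational map from $V$ to the Fermat curve of degree $N$. The genus of that curve is then at most $\dim\Alb(V)$, which fails for large $N$.
\end{proof}

\begin{lemma}\label{lem:odd}
There is a $t\in K\setminus k$ such that every projective $k(t)$-variety with a $K$-point has a point over an extension of $k(t)$ of odd degree.
\end{lemma}
\begin{proof}
Let $C\subset V$ be a smooth irreducible projective curve. By Riemann--Roch, $C$ has a rational function of odd degree. Lift it to an element $t$ of the local ring $\OO_{V,C}$. This ring is regular, contains $k(t)$, and has fraction field $K$ and residue field $k(C)$. Apply the valuative criterion of properness successively along a regular system of parameters. It shows that a projective $k(t)$-variety with a $K$-point has a $k(C)$-point.
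\end{proof}

\subsection{Isogenies as rational points}
The definability of isogenies in $k(t)$ is explained in \cite{Sca}, and with level structure in \cite{DF}. We need an existential version that is valid in $K$. Fix $t$ as in Lemma \ref{lem:odd}. For $\lambda,\mu\in k\setminus\{0,1\}$, let $X_{\lambda,\mu}\subset\mathbb{P}^3_{k(t)}$ be defined by
\begin{equation}\label{eq:X}
tY_1^2-(t-1)Y_2^2=Y_0^2,\qquad tY_1^2-(t-\lambda)Y_3^2=\mu Y_0^2.
\end{equation}
All $2\times2$ minors of the coefficient matrix are non-zero. Hence $X_{\lambda,\mu}$ is a smooth curve of genus one and degree four.

\begin{proposition}\label{prop:isogeny}
The following statements hold.
\begin{enumerate}
\item If $X_{\lambda,\mu}(K)\neq\emptyset$, then $E_\lambda$ and $E_\mu$ are isogenous.
\item If $\lambda,\mu\in\Qbar$ and there is a marked isogeny $E_\lambda\to E_\mu$, then $X_{\lambda,\mu}(\Qbar(t))\neq\emptyset$.
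\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{lem:odd}, the curve has a divisor of odd degree over $k(t)$. It also has one of degree four, and thus one of degree one. By Riemann--Roch it has a $k(t)$-point.

If $Y_0=0$ at this point, then $tY_1^2=(t-1)Y_2^2=(t-\lambda)Y_3^2$, which forces all coordinates to vanish. So we may take $Y_0=1$. The function $x=tY_1^2$ satisfies
\begin{equation}\label{eq:descent}
x=tY_1^2,\qquad x-1=(t-1)Y_2^2,\qquad x-\mu=(t-\lambda)Y_3^2.
\end{equation}
None of the right hand sides is a non-zero constant, so $x$ is non-constant. View $E_\lambda$ as the curve $y^2=t(t-1)(t-\lambda)$. Then $(t,y)\mapsto(x,yY_1Y_2Y_3)$ is a non-constant map $E_\lambda\to E_\mu$.

(2) A marked isogeny $\varphi$ is defined over $\Qbar$ and commutes with $-1$. Its first coordinate is therefore a function $x\in\Qbar(t)$. Let $(e,e')$ be one of $(0,0),(1,1),(\lambda,\mu)$. Since $\varphi$ is \'etale, all zeros and poles of $x-e'$ on $E_\lambda$ are double. The only $2$-torsion points among them are $(e,0)$ and the origin. Hence, on the $t$-line, $x-e'$ has odd order exactly at $e$ and $\infty$. It follows that $(x-e')/(t-e)$ is a square in $\Qbar(t)$. This gives a solution of \eqref{eq:descent}, and thus of \eqref{eq:X}.
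\end{proof}

\section{Isogenies of Tate curves}\label{sec:tate}

Fix a prime number $p$. Let $A=(1+p\Zbar)^{-1}\Zbar$ be the ring of algebraic numbers which are integral at all places above $p$. Let $v$ be the valuation of $\CC_p$ with $v(p)=1$; its value group is $\QQ$.

We write $I(z,w)$ for the condition that $16z,16w\notin\{0,1\}$ and that $E_{16z}$ and $E_{16w}$ are isogenous. An \emph{isogeny system} consists of finitely many polynomial equations over $\ZZ$ and finitely many conditions $I(z,w)$, where $z$ and $w$ are integer polynomials in the unknowns. A solution is \emph{marked} if each condition $I(z,w)$ is witnessed by a marked isogeny. Divisibility and invertibility can be expressed in such systems by means of extra unknowns.

\begin{theorem}\label{thm:coding}
There is an algorithm which attaches to each $P\in\ZZ[x_1,\ldots,x_n]$ an isogeny system $\Sigma_P$ with the following properties.
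\begin{enumerate}
\item If $P$ has a zero in $\NN^n$, then $\Sigma_P$ has a marked solution in $A$.
\item Let $\OO$ be a valuation ring of residue characteristic $p$ of an algebraically closed field of characteristic zero. If $\Sigma_P$ has a solution in $\OO$, then $P$ has a zero in $\NN^n$.
\end{enumerate}
\end{theorem}

\subsection{Two classical theorems}
We use the following results from \cite{Tate} and \cite[Th\'eor\`eme~1.3]{MB89}.

\begin{theorem}[Tate]\label{thm:tate}
Over a complete algebraically closed non-archimedean field, the Tate curves with periods $q$ and $s$ are isogenous if and only if $q^a=s^b$ for some positive integers $a$ and $b$.
\end{theorem}

\begin{theorem}[Moret-Bailly]\label{thm:mb}
Let $W$ be a smooth geometrically integral variety over $\QQ$, and let $U\subset W(\QQ_p)$ be a non-empty open subset. Then there are a number field $F$ in which $p$ splits completely and a point of $W(F)$ whose image under every embedding $F\to\QQ_p$ lies in $U$.
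\end{theorem}

The modular $\lambda$-function is $16\,\ell(e^{\pi i\tau})$, where
\[
\ell(q)=q\prod_{n\geq1}\left(\frac{1+q^{2n}}{1+q^{2n-1}}\right)^8\in q+q^2\ZZ[[q]].
\]
Over a field of characteristic zero as in Theorem \ref{thm:tate}, the series $\ell$ defines a bijection of the open unit disc, and $\ell(q)/q\equiv1\bmod q$. For $q\neq0$, the curve $E_{16\ell(q)}$ is the Tate curve with period $q^2$, since the two $j$-invariants agree as Laurent series in $q$.

\begin{lemma}\label{lem:T}
Let $a$ and $b$ be odd positive integers. Let $T\subset\mathbb{A}^2_\QQ$ be defined by the kernel of the homomorphism
\[
\QQ[z,w]\to\QQ[[q]],\qquad z\mapsto\ell(q^a),\quad w\mapsto\ell(q^b).
\]
Then $T$ is a geometrically integral curve. For every $(z,w)\in T(\Qbar)$ with $16z,16w\notin\{0,1\}$, there is a marked isogeny $E_{16z}\to E_{16w}$.
\end{lemma}
\begin{proof}
Since $\CC\otimes_\QQ\QQ[[q]]$ embeds into $\CC[[q]]$, the scheme $T_\CC$ is integral. It is the Zariski closure of the infinite set of points $(\ell(q^a),\ell(q^b))$ with $q=e^{\pi i\tau}$ and $\mathrm{Im}\,\tau>0$. Multiplication by $b$ defines an isogeny
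\[
\CC/(\ZZ+a\tau\ZZ)\to\CC/(\ZZ+b\tau\ZZ)
\]
of degree $ab$. As $a$ and $b$ are odd, it sends $1/2$ to $1/2$ and $a\tau/2$ to $b\tau/2$. It is therefore marked.

The subgroups of order $ab$ of the curves $E_\lambda$ form a finite cover of $\mathbb{A}^1\setminus\{0,1\}$. Hence the pairs $(\lambda,\mu)$ related by a marked isogeny of degree $ab$ form a closed curve in $(\mathbb{A}^1\setminus\{0,1\})^2$. Both assertions follow.
\end{proof}

\subsection{Slopes of modular correspondences}
Let $S(g,g',h,\rho)$ be the isogeny system, with further unknowns including $u,u',c,c'$, which says that $u$ and $u'$ are units, that $h^2$ divides $g$ and $g'$, and that
\[
I(gu,\ g'u')\qquad\text{and}\qquad I\bigl(gu(1+h+h^2c),\ g'u'(1+h\rho+h^2c')\bigr).
\]
We say that a system \emph{holds} in a ring, for given values of the displayed variables, if it can be solved there for the remaining unknowns. Note that $S$ forces $g$, $g'$ and $h$ to be non-zero.

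\begin{lemma}\label{lem:slope}
If $S(g,g',h,\rho)$ holds in $\OO_{\CC_p}$ and $v(h)\geq2$, then
\[
v\left(\rho-\frac{v(g')}{v(g)}\right)\geq v(h)-1.
\]
\end{lemma}
\begin{proof}
Put $r=v(g')/v(g)\in\QQ_{>0}$. Write the two pairs to which $I$ is applied as $(\ell(q_1),\ell(s_1))$ and $(\ell(q_2),\ell(s_2))$. Then $v(q_i)=v(g)$ and $v(s_i)=v(g')$, and these are at least $2v(h)$. Since $\ell(q)/q\equiv1\bmod q$, we get
\[
q_2/q_1\equiv1+h,\qquad s_2/s_1\equiv1+h\rho\pmod{h^2}.
\]
By Theorem \ref{thm:tate}, we have $q_i^{a_i}=s_i^{b_i}$ for some positive integers $a_i,b_i$. Taking valuations gives $a_1/b_1=r=a_2/b_2$. After raising both relations to suitable powers, we may assume that $(a_1,b_1)=(a_2,b_2)$. Dividing them and taking $p$-adic logarithms gives
\[
\log(s_2/s_1)=r\log(q_2/q_1).
\]
For $v(y)\geq2$ we have $v(\log(1+y)-y)\geq2v(y)-1$. Therefore
\[
\log(q_2/q_1)=h(1+\alpha),\qquad\log(s_2/s_1)=h(\rho+\beta)
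\]
with $v(\alpha),v(\beta)\geq v(h)-1>0$. Thus $r=(\rho+\beta)/(1+\alpha)$, and the lemma follows since $v(\rho)\geq0$.
\end{proof}

For the converse we need algebraic points which are close to the same branch of the modular curve at all places above $p$.

\begin{lemma}\label{lem:exist}
Let $m\geq2$, and let $a,b\geq2m$ be odd integers with $p\nmid a$. Then $S(p^a,p^b,p^m,b/a)$ has a marked solution in $A$.
\end{lemma}
\begin{proof}
Put $h=p^m$ and $\rho=b/a$, and let $T$ be the curve of Lemma \ref{lem:T}. Use coordinates $(z_1,w_1,z_2,w_2)$ on $T\times T$, and consider the rational functions
\[
u=\frac{z_1}{p^a},\qquad u'=\frac{w_1}{p^b},\qquad c=\frac{z_2/z_1-1-h}{h^2},\qquad c'=\frac{w_2/w_1-1-h\rho}{h^2}.
\]
Let $U\subset(T\times T)(\QQ_p)$ be the open set on which $u,u'\in\ZZ_p^\times$ and $c,c'\in\ZZ_p$.

Take $q_1=p$ and $q_2=p(1+h/a)$, and put $(z_i,w_i)=(\ell(q_i^a),\ell(q_i^b))$. Modulo $h^2$ we have
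\[
z_2/z_1\equiv(1+h/a)^a\equiv1+h,\qquad w_2/w_1\equiv(1+h/a)^b\equiv1+h\rho.
\]
So this point lies in $U$. Moving $q_1$ and $q_2$ slightly avoids the finitely many singular points of $T$. Hence $U$ meets the smooth locus of $T\times T$.

Theorem \ref{thm:mb} now gives an algebraic point of $T\times T$ at which $u^{\pm1}$, $u'^{\pm1}$, $c$ and $c'$ lie in $A$. Its four coordinates are non-zero elements of $pA$. By Lemma \ref{lem:T}, both pairs are related by marked isogenies.
\end{proof}

\subsection{From the value group to the field}
Let $G(d,\xi,e)$ be the isogeny system, with further unknowns including $g$ and $\eta$, which says that $\eta$ is a unit and that
\[
S(g,\ p^2g,\ p^3e,\ 1+2\eta)\qquad\text{and}\qquad S(g,\ d^2g,\ p^3e,\ 1+2\eta\xi).
\]
Here and below, each copy of a system has its own auxiliary unknowns. The system $G$ expresses that the field element $\xi$ approximates the rational number $v(d)$ with precision $e$.

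\begin{proposition}\label{prop:G}
The following statements hold.
\begin{enumerate}
\item For all $x,m\in\NN$, the system $G(p^x,x,p^m)$ has a marked solution in $A$.
\item If $G(d,\xi,e)$ holds in $\OO_{\CC_p}$, then $de\neq0$ and $v\bigl(\xi-v(d)\bigr)>v(e)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose an integer $\gamma\geq2(m+3)$ prime to $2p$, and put $g=p^\gamma$ and $\eta=1/\gamma$. Apply Lemma \ref{lem:exist} with $a=\gamma$, once for $b=\gamma+2$ and once for $b=\gamma+2x$.

(2) The elements $d^2g$ and $p^3e$ are non-zero. Put $\gamma=v(g)>0$ and $x=v(d)$. The two ratios of valuations in Lemma \ref{lem:slope} are $1+2/\gamma$ and $1+2x/\gamma$. As $v(2)\leq1$, that lemma gives
\[
\eta\equiv1/\gamma,\qquad\eta\xi\equiv x/\gamma\pmod{pe}.
\]
Since $\eta$ is a unit, $\gamma$ is a $p$-adic unit. Hence $\xi\equiv\gamma\eta\xi\equiv x\bmod pe$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coding}]
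Let $\delta=\max(1,\deg P)$. Choose $\kappa\in\NN$ such that $p^\kappa$ exceeds the sum of the absolute values of the coefficients of $P$. Let $\Sigma_P$ be the system
\[
e=p^\kappa(d_1\cdots d_n)^\delta,\qquad P(\xi_1,\ldots,\xi_n)=0,\qquad G(d_i,\xi_i,e),\quad G(d_i',d_i,e)\quad(1\leq i\leq n).
\]

(1) If $P(x)=0$ with $x\in\NN^n$, take $\xi_i=x_i$, $d_i=p^{x_i}$ and $d_i'=p^{d_i}$, and apply Proposition \ref{prop:G}(1).

(2) Fix a solution in $\OO$. Each isogeny condition in it is witnessed by the vanishing of a particular modular polynomial. The existence of a solution with these same modular polynomials is a first-order sentence about valued fields. The theory of algebraically closed valued fields of characteristic zero and residue characteristic $p$ is complete \cite{RobA}. So $\Sigma_P$ has a solution in $\OO_{\CC_p}$, and we work with that one.

Put $x_i=v(d_i)$ and $x_i'=v(d_i')$. These are non-negative rational numbers. By Proposition \ref{prop:G}(2),
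\[
v(d_i-x_i')>v(e)\geq v(d_i).
\]
Therefore $x_i=v(d_i)=v(x_i')$. The valuation of a non-zero rational number is an integer, so $x_i\in\NN$.

Again by Proposition \ref{prop:G}(2), we have $\xi_i\equiv x_i\bmod e$. Hence the integer $P(x)$ is divisible by $p^{v(e)}$. On the other hand,
\[
|P(x)|<p^\kappa\max(1,x_1,\ldots,x_n)^\delta\leq p^{\kappa+\delta(x_1+\cdots+x_n)}=p^{v(e)}.
\]
We conclude that $P(x)=0$.
\end{proof}

\subsection{Undecidability of the isogeny relation}
Recall that no algorithm decides whether an integer polynomial has a zero with coordinates in $\NN$ \cite{Mat}.

\begin{proof}[Proof of Theorem \ref{thm:II}]
Choose a prime $p$ which is not a unit in $B$. The ring $B'=(1+pB)^{-1}B$ contains $A$, and is contained in a valuation ring of $k$ of residue characteristic $p$. By Theorem \ref{thm:coding}, $P$ has a zero in $\NN^n$ if and only if $\Sigma_P$ has a solution in $B'$. The latter is a positive existential sentence, because $j(E_\lambda)$ is a rational function of $\lambda$ and non-vanishing in $k$ is the existence of an inverse.
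\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
If the residue characteristic is positive, apply Theorem \ref{thm:II} with $B=\OO$. Assume that it is zero. Let $\Delta$ be the set of residues of those $\rho\in\OO$ for which $S(g,g',h,\rho)$ holds in $\OO$ for some $g,g'\in\OO$ and some $h$ in the maximal ideal. This set is definable, and we claim that it is $\QQ_{>0}$.

First let $k$ be the completion $\Omega$ of an algebraic closure of $\QQ((s))$. Here $v(\log(1+y)-y)\geq2v(y)$ whenever $v(y)>0$. The proof of Lemma \ref{lem:slope} therefore gives $\rho\equiv v(g')/v(g)\bmod h$, so $\Delta\subset\QQ_{>0}$. Conversely, let $a$ and $b$ be positive integers and let $h\neq0$ lie in the maximal ideal. Put $q_1=h^2$ and $q_2=q_1(1+h/a)$. By Theorem \ref{thm:tate}, the pairs $(\ell(q_i^a),\ell(q_i^b))$ satisfy $I$. They show that $S(q_1^a,q_1^b,h,b/a)$ holds.

For general $k$, write $\Delta$ as the union of the sets $\Delta_{M,M'}$ obtained by prescribing the degrees $M,M'$ of the two isogenies. Each $\Delta_{M,M'}$ is defined without parameters in the language of valued fields. For $k=\Omega$ it is finite or cofinite in the residue field, by quantifier elimination, and hence is a finite subset of $\QQ_{>0}$. By completeness \cite{RobA}, it is the same finite set for every $k$. This proves the claim.

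Thus the structure interprets the field $\QQ$, whose theory is undecidable by J.~Robinson's theorem \cite{RobJ}.
\end{proof}

\section{Subrings of function fields}\label{sec:rings}

We now prove Theorem \ref{thm:I}. Let $K$ be a function field over $k$, and let $\Zbar\subset R\subsetneq K$ have fraction field $K$. We may assume that $k$ is algebraically closed in $K$. Put $\Kbar=K\otimes_k\overline{k}$, which is a function field over $\overline{k}$. An element of $\Kbar$ is called \emph{constant} if it lies in $\overline{k}$.

We will use the following consequence of generic smoothness. If $f\in\Kbar$ is non-constant, then for all but finitely many constants $c$, the function $f-c$ has a simple zero along some divisor of a smooth model.

\subsection{The case of a non-invertible prime}

\begin{proposition}\label{prop:mixed}
If $R$ does not contain $\QQ$, then Hilbert's tenth problem is undecidable over $R$.
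\end{proposition}
\begin{proof}
Let $p$ be a prime which is not a unit in $R$. Choose $N$ and $t\in\Kbar$ as in Lemmas \ref{lem:constants} and \ref{lem:odd}, applied to $\Kbar$.

We first adjust the ring. Some non-zero $R$-multiple $\theta$ of $t$ has a minimal polynomial over $K$ with coefficients in $R$. The ring $R[\theta]$ is free of finite rank over $R$, and $p$ is not a unit in it. By Lemma \ref{lem:reduce}, we may replace $R$ by $R[\theta]$ and $K$ by $K(t)$, and then replace $R$ by $(1+pR)^{-1}R$. Thus we may assume that
\[
t\in K\qquad\text{and}\qquad A\subset R\subset\OO,
\]
where $\OO$ is a valuation ring of $\Kbar$ of residue characteristic $p$.

Write $t=t_1/t_0$ with $t_0,t_1\in R$ and $t_0$ non-constant. Choose a positive integer $s$ such that $1+4spt_0$ is not a square in $\Kbar$. Let $D$ be the set given by Lemma \ref{lem:denominators} for $\pi=spt_0$. Then
\[
\Qbar[t]=A[1/p][t]\subset R[1/\pi]\subset D\subset K.
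\]

For $z,w\in R$, put $\lambda=16z$ and $\mu=16w$. Let $J(z,w)$ be the condition that there exist $Y_0,\ldots,Y_3$, $U_0,\ldots,U_4$ in $D$ which satisfy \eqref{eq:X} and
\[
U_0Y_0+U_1Y_1+U_2Y_2+U_3Y_3=1,\qquad U_4\,\lambda\mu(\lambda-1)(\mu-1)=1.
\]
This condition is Diophantine over $R$. If $z$ and $w$ are constant, then $J(z,w)$ implies $I(z,w)$ by Proposition \ref{prop:isogeny}(1). Conversely, suppose that $z,w\in A$ and that $I(z,w)$ is witnessed by a marked isogeny. Represent the point given by Proposition \ref{prop:isogeny}(2) by polynomials in $\Qbar[t]$ with no common factor. These generate the unit ideal, so $J(z,w)$ holds.

Given $P\in\ZZ[x_1,\ldots,x_n]$, form a system $\Sigma_P'$ of polynomial equations over $R$ as follows. In $\Sigma_P$, replace every condition $I$ by $J$. For every unknown $x$ of $\Sigma_P$, add a new unknown $y$ and the equation $x^N+y^N=1$. The system $\Sigma'_P$ is computable from $P$ and has coefficients in $\ZZ[t_0,t_1]$.

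If $P$ has a zero in $\NN^n$, then $\Sigma_P$ has a marked solution in $A$ by Theorem \ref{thm:coding}(1). Since $A$ is closed under taking $N$-th roots, it extends to a solution of $\Sigma_P'$ in $R$.

Conversely, in any solution of $\Sigma_P'$ in $R$, the unknowns of $\Sigma_P$ take constant values by Lemma \ref{lem:constants}. They form a solution of $\Sigma_P$ in the valuation ring $\OO\cap\overline{k}$. By Theorem \ref{thm:coding}(2), $P$ has a zero in $\NN^n$. The proposition now follows from \cite{Mat}.
\end{proof}

\begin{remark}
For $K=\CC(t)$ one can take $N=3$ and $\pi=pt$. For each prime $p$, this gives a single reduction, with coefficients in $\ZZ[t]$, which works for all rings $\Zbar[t]\subset R\subset\CC(t)$ in which $p$ is not a unit.
\end{remark}

\subsection{The case of $\QQ$-algebras}
Here we follow Denef's method \cite{Den}, as in Theorem \ref{thm:mbs}. We avoid computing the rank of the twisted elliptic curve by using the following result \cite{KP,ABHS}.

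\begin{theorem}[Koymans--Pagano, Alp\"oge--Bhargava--Ho--Shnidman]\label{thm:kp}
Hilbert's tenth problem is undecidable over the ring of integers of every number field.
\end{theorem}

\begin{proposition}\label{prop:equal}
If $R$ contains $\QQ$, then Hilbert's tenth problem is undecidable over $R$.
\end{proposition}
\begin{proof}
The ring $R$ contains $\Qbar$. It has a non-zero non-unit $a$ and a non-constant element $b$. One of $a$ and $ab$ is a non-constant non-unit; call it $t$. By Lemma \ref{lem:reduce}, we may replace $R$ by $(1+tR)^{-1}R$, so that $\QQ[t]_{(t)}\subset R$.

Choose $\lambda\in\QQ\setminus\{0,1\}$ such that, with $f(x)=x(x-1)(x-\lambda)$, the element $f(t)$ is not a square in $\Kbar$. Let $L=\Kbar(y_0)$ with $y_0^2=f(t)$, and let $\sigma$ be the involution of $L/\Kbar$. Choose a valuation $\nu$ of $L$ which is non-negative on $R$ and positive on $t$. Write $\res$ for its residue map, and regard $\Qbar$ as a subfield of the residue field.

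Give $E=E_\lambda$ the group law with origin $o=(0,0)$. Then $-(x,y)=(x,-y)$, and $y$ is a uniformizer at $o$. Let $H$ be the set of $Q\in E(L)$ such that $\sigma Q=-Q$, the point $Q$ reduces to $o$, and $\nu(y(Q))\geq\nu(y_0)$. In the local ring of $E\times E$ at $(o,o)$, we have
\[
y(Q_1+Q_2)-y(Q_1)-y(Q_2)\in\bigl(y(Q_1),y(Q_2)\bigr)^2.
\]
It follows that $H$ is a subgroup and that $Q\mapsto\res(y(Q)/y_0)$ is a homomorphism on $H$. Let $\Lambda$ be its image.

If $W$ is a smooth projective model of $L$, then $E(L)/E(\overline{k})=\Hom(\Alb(W),E)$ is finitely generated. Moreover $H\cap E(\overline{k})\subset E[2]$. Hence $H$ and $\Lambda$ are finitely generated.

Consider the Diophantine set
\[
Z_0=\{z\in R\mid f(x)=f(t)z^2\text{ for some }x\in tR\}.
\]
For $z\in Z_0$, the corresponding point $(x,zy_0)$ lies in $H$, so $\res(z)\in\Lambda$. For $n\in\ZZ$, write $n\cdot(t,y_0)=(x_n,z_ny_0)\in H$ with $x_n,z_n\in\QQ(t)$. The valuation $\nu$ induces the $t$-adic valuation on $\QQ(t)$. Therefore $x_n$ and $z_n-n$ lie in $t\QQ[t]_{(t)}\subset tR$. In particular $z_n\in Z_0$.

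Let $m$ be the rank of $\Lambda$, and put
\[
Z_1=\{z\in Z_0\mid z^i\in Z_0+tR\text{ for }1\leq i\leq m\}.
\]
This set is Diophantine and contains every $z_n$. If $z\in Z_1$, the $m+1$ elements $1,\res(z),\ldots,\res(z)^m$ of $\Lambda$ are linearly dependent over $\ZZ$. Thus $\res(z)\in\Lambda\cap\Qbar$. This group is finitely generated, so it lies in $M^{-1}\OO_F$ for some number field $F$ and some integer $M\geq1$.

Let $(\omega_i)$ be a $\ZZ$-basis of $\OO_F$, and let $C\subset\OO_F$ be a set of representatives for the finite group $\OO_F/M\OO_F$. The set
\[
Z_2=C+\sum_iM\omega_iZ_1
\]
is Diophantine over $R$. Its residues lie in $\OO_F$, and every element of $\OO_F$ is congruent modulo $tR$ to an element of $Z_2$. Therefore polynomials $P_1,\ldots,P_r$ over $\OO_F$ have a common zero in $\OO_F^n$ if and only if there is a $z\in Z_2^n$ with $P_j(z)\in tR$ for all $j$. We conclude by Theorem \ref{thm:kp}.
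\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Combine Propositions \ref{prop:mixed} and \ref{prop:equal}.
\end{proof}

\begin{thebibliography}{ABHS25}

\bibitem[ABHS25]{ABHS} L.~Alp\"oge, M.~Bhargava, W.~Ho, and A.~Shnidman. Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field. arXiv:2501.18774.

\bibitem[Den78]{Den} J.~Denef. The Diophantine problem for polynomial rings and fields of rational functions. \emph{Trans. Amer. Math. Soc.}, 242:391--399, 1978.

\bibitem[DF26]{DF} S.~Dembner and C.~Franklin. $\CC(t)$ has the strict order property. arXiv:2611.30227.

\bibitem[Eis04]{Eis} K.~Eisentr\"ager. Hilbert's tenth problem for function fields of varieties over $\CC$. \emph{Int. Math. Res. Not.}, 2004(59):3191--3205.

\bibitem[KP24]{KP} P.~Koymans and C.~Pagano. Hilbert's tenth problem via additive combinatorics. arXiv:2412.01768.

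\bibitem[KR92]{KR} K.~H. Kim and F.~W. Roush. Diophantine undecidability of $\CC(t_1,t_2)$. \emph{J. Algebra}, 150:35--44, 1992.

\bibitem[Mat70]{Mat} Yu.~V. Matiyasevich. The Diophantineness of enumerable sets. \emph{Dokl. Akad. Nauk SSSR}, 191:279--282, 1970.

\bibitem[MB89]{MB89} L.~Moret-Bailly. Groupes de Picard et probl\`emes de Skolem. II. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:181--194, 1989.

\bibitem[MB05]{MB05} L.~Moret-Bailly. Elliptic curves and Hilbert's tenth problem for algebraic function fields over real and $p$-adic fields. \emph{J. Reine Angew. Math.}, 587:77--143, 2005.

\bibitem[MB07]{MB07} L.~Moret-Bailly. Sur la d\'efinissabilit\'e existentielle de la non-nullit\'e dans les anneaux. \emph{Algebra Number Theory}, 1:331--346, 2007.

\bibitem[MBS09]{MBS} L.~Moret-Bailly and A.~Shlapentokh. Diophantine undecidability of holomorphy rings of function fields of characteristic $0$. \emph{Ann. Inst. Fourier}, 59:2103--2118, 2009.

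\bibitem[Rob49]{RobJ} J.~Robinson. Definability and decision problems in arithmetic. \emph{J. Symbolic Logic}, 14:98--114, 1949.

\bibitem[Rob56]{RobA} A.~Robinson. \emph{Complete theories}. North-Holland, Amsterdam, 1956.

\bibitem[Rum86]{Rum} R.~Rumely. Arithmetic over the ring of all algebraic integers. \emph{J. Reine Angew. Math.}, 368:127--133, 1986.

\bibitem[Sca26]{Sca} T.~Scanlon. Decidability of some complicated structures definable in $\CC(t)$. \emph{J. Symbolic Logic}, published online, 2026. arXiv:2508.17485.

\bibitem[Tat95]{Tate} J.~Tate. A review of non-Archimedean elliptic functions. In \emph{Elliptic curves, modular forms, \& Fermat's last theorem}, pages 162--184. Int. Press, 1995.

\end{thebibliography}

\end{document}
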